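\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof.]{\noindent{\it #1}\ }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{\bf\Large Prescribing the Scalar Curvature without Pinching\\ on Spheres and Half Spheres of Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the Nirenberg problem in large dimension. It applies to Morse functions with dimension-independent bounds and nearly isotropic Hessian. This class contains a $C^3$ neighborhood, of fixed size, of every positive Morse function of a fixed number of coordinates. Such a function is a conformal scalar curvature if and only if it has a saddle point at which it is positive and has negative Laplacian. Neither symmetry nor closeness to a constant is assumed. The same holds on the half sphere with minimal boundary, for functions with zero normal derivative. Existence comes from a more general local theorem, which allows the ratio $\max K/\min K$ to be exponentially large in the dimension.
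\end{abstract}

\section{Introduction and the Main Results}

A classical question in conformal geometry asks which functions occur as the scalar curvature of a metric conformal to a given one. When the manifold has a boundary one also prescribes its mean curvature, and the simplest requirement is that the boundary be minimal. Consider the half sphere $S^n_+=\{x\in S^n : x_{n+1}>0\}$, $n\geq3$, with its round metric $g$, and metrics $u^{4/(n-2)}g$. Up to a constant factor in $K$, we must find a positive solution of
$$
(1)\qquad -\D u+\frac{n(n-2)}4u=Ku^{\frac{n+2}{n-2}}\ \mbox{ in } S^n_+,\qquad
\frac{\partial u}{\partial\nu}=0\ \mbox{ on }\partial S^n_+ .
$$
The closed counterpart of (1) is the Nirenberg problem
$$
(2)\qquad -\D u+\frac{n(n-2)}4u=Ku^{\frac{n+2}{n-2}}\ \mbox{ in } S^n .
$$

The basic necessary conditions are due to Kazdan and Warner \cite{KW} and to Bourguignon and Ezin \cite{BE}. In dimensions three and four, sufficient conditions are obtained by counting critical points at infinity \cite{BC,BCCH,L1,L2}. A necessary and sufficient condition is known for rotationally symmetric functions which are suitably flat at their critical points \cite{CL}.

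Much less is known for Morse functions in higher dimensions, where solutions may blow up with unbounded energy \cite{CLin}. Bahri's criterion \cite{B1} involves an invariant of a flow in function space. The general criteria which can be read from $K$ require a pinching condition, on $K$ or on some of its levels. See \cite{CY,AB,CX} for the sphere, and Ben Ayed, El Mehdi and Ould Ahmedou \cite{BEO} and \cite{AhB} for the half sphere.

The closest result to ours is due to Malchiodi and Mayer \cite{MM}. Let $n\geq5$ and let $K$ be a positive Morse function with $\D K\neq0$ at its critical points. They solve (2) when $K$ has two critical points with negative Laplacian and
$$
\max K/\min K\leq(3/2)^{1/(n-2)}.
$$
They raise the possibility of removing the pinching, and they construct particular unsolvable functions with only one such critical point. Since the pinching constant tends to $1$, it excludes any fixed nonconstant function once $n$ is large.

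We show that, for large $n$, the condition on the critical points is sufficient without pinching and is also necessary. Throughout, $K$ is of class $C^{2,1}$, and its derivatives are measured in operator norm. Given $A\geq1$ and $\e>0$, our assumptions are the following.

\medskip\noindent
${\bf(A_1)}$\quad $|\n^jK|\leq A$ for $0\leq j\leq3$.

\noindent
${\bf(A_2)}$\quad Wherever $|\n K|\leq1/A$, the value of $K$ and all the eigenvalues of $\n^2K$ have modulus at least $1/A$.

\noindent
${\bf(A_3)}$\quad At every point, the eigenvalues $\lambda_i$ of $\n^2K$ satisfy $\frac1n\sum_i(\lambda_i-\frac{\D K}n)^2\leq\e$.

\medskip\noindent
The first two say, quantitatively, that $K$ is a Morse function with $0$ as a regular value. The function $K$ may change sign. The criterion is

\medskip\noindent
${\bf(S)}$\quad $K$ has a critical point, not a local maximum, at which $K>0$ and $\D K<0$.

\begin{theorem}\label{t:1}
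For every $A\geq1$ there are $\e>0$ and $n_0$ such that the following holds whenever $n\geq n_0$ and $K$ satisfies $(A_1)$, $(A_2)$, $(A_3)$.

\noindent{\bf i.} Problem (2) has a solution if and only if $(S)$ holds. Equivalently, some connected component of $\{K>0\}$ contains two critical points with negative Laplacian.

\noindent{\bf ii.} If $K$ is given on $\overline{S^n_+}$ and $\partial K/\partial\nu\equiv0$, then (1) has a solution if and only if $(S)$ holds in $\overline{S^n_+}$.
\end{theorem}

Assumption $(A_3)$ is automatic for functions of a bounded number of coordinates.

\begin{corollary}\label{c:1}
Let $k$ be a $C^3$ function on the closed unit ball $\bar B^d\subset\R^d$, and let $K_n(x)=k(x_1,\dots,x_d)$ on $S^n$. Assume that $K_{d+1}$ is a Morse function with $0$ as a regular value. Then, for all large $n$, each of the problems (1), (2) with $K=K_n$ is solvable if and only if there is $y\in\partial B^d$, not a local maximum of $k$ on $\bar B^d$, such that
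$$
k(y)>0\quad\mbox{and}\quad\n k(y)=ty\ \mbox{ with } t>0 .
$$
Moreover, Theorem \ref{t:1} applies in a $C^3$ ball around $K_n$ whose radius does not depend on $n$.
\end{corollary}

For example, let $a\neq\pm\frac12$ and $K=2+|a|+x_1+ax_2^2$. For large $n$, this function is a curvature exactly when $a>\frac12$. For $a<-\frac12$ the conditions of \cite{KW,BE} do not detect this. Indeed, a conformal field $X$ with $X(K)\geq0$ must vanish at the four critical points, and then $X(K)\equiv0$.

Existence is a consequence of a local result, which needs neither $(A_3)$ nor any information on the other critical points. Let $x_0$ be a critical point of $K$, normalized by $K(x_0)=1$, and let $A,M\geq1$.

\medskip\noindent
${\bf(H_1)}$\quad $\D K(x_0)<0$, and some eigenvalue $\lambda$ of $\n^2K(x_0)$ satisfies $1/A\leq n\lambda/|\D K(x_0)|\leq A$.

\noindent
${\bf(H_2)}$\quad $|\n^jK|\leq M$ for $0\leq j\leq3$, and the eigenvalues of $\n^2K(x_0)$ have modulus at least $1/M$.

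\noindent
${\bf(H_3)}$\quad Either $d(x_0,\partial S^n_+)\geq1/M$, or $x_0\in\partial S^n_+$ and $\partial K/\partial\nu\equiv0$.

\begin{theorem}\label{t:2}
For every $A\geq1$ there are $c_0>0$ and $n_0$ such that, if $n\geq n_0$ and $M\leq e^{c_0n}$, then (2) has a solution under $(H_1)$, $(H_2)$, and (1) has a solution under $(H_1)$, $(H_2)$, $(H_3)$.
\end{theorem}

\begin{corollary}\label{c:2}
If $n\geq n_0(A)$, then (2) is solvable for every positive $K$ which satisfies $(A_1)$, $(A_2)$ and has two local maxima.
\end{corollary}

Since $n_0$ depends on $A$, these results do not characterize all curvatures in a fixed dimension. We do not know whether $(A_3)$ is needed for necessity. On the half sphere, necessity is proved only for $\partial K/\partial\nu\equiv0$, so it does not cover the boundary critical points used in \cite{BEO}.

Our solutions consist of two masses near the same saddle point. The function $K$ pulls them apart and makes them concentrate, while their attraction does the opposite. For Schr\"odinger equations, a balance of this kind goes back to Kang and Wei \cite{KaW}. Solutions of (2) with several masses were built in \cite{WY,LZ,LNW}, near degenerate critical points. At a nondegenerate saddle, the balance forces the distance between the masses to be comparable to their size. The usual expansions \cite{B2} then have no small parameter, and we use $1/n$ instead. The masses are joined by a Fowler neck, as in \cite{MP}, and all estimates are made uniform in $n$.

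For necessity we combine a localized form of Obata's identity \cite{O}, in the spirit of \cite{GS}, with the Kazdan--Warner identity for a vector field which is not conformal. No blow-up analysis or energy bound is needed.

Section 2 introduces the approximate solutions, and Section 3 inverts the linearized operator. In Section 4 we reduce the problem to finite dimensions and expand the gradient. Theorem \ref{t:2} is proved in Section 5, and the other results in Section 6.

\section{Variational Structure and Preliminaries}

Set $m=(n-2)/2$ and $p=1+2/m$. Multiplying $u$ by a constant, we replace $K$ by $m(m+1)K$ in (1) and (2). We use stereographic coordinates $x\in\R^n$ with $x_0$ at the origin, and $dx$ denotes Lebesgue measure divided by $|S^n|$. A conformal factor keeps its name when the background metric is changed. Then (2) becomes $-\D u=m(m+1)Ku^p$, with functional
$$
J(u)=\frac1{2m(m+1)}\int|\n u|^2dx-\frac1{p+1}\int Ku^{p+1}dx .
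$$

For $P=(a,r)$ in the hyperbolic space $\Hy=\R^n\times(0,\infty)$, let
$$
\delta_P(x)=\Big(\frac{2r}{r^2+|x-a|^2}\Big)^m,\qquad y_P=\frac1m\n_P\log\delta_P .
$$
Derivatives in $P$ refer to the hyperbolic metric. The map $y_P$ is an isometry from $(S^n,\delta_P^{2/m}|dx|^2)$ onto the unit sphere of $T_P\Hy$. It carries $\delta_P^{p+1}dx$ to the uniform probability measure, and $\n_Py_P=y_P\otimes y_P-I$.

Fix $B>1$. Let $\mathcal P\subset\Hy\times\Hy$ be the open set of pairs
$$
P_1=\big(r(b+h\theta),re^s\big),\quad P_2=\big(r(b-h\theta),re^{-s}\big),\qquad 2h^2=\cosh2L-\cosh2s,\ h>0,
$$
where
$$
e^{-Bn}<r<e^{-n/B},\quad 1/B<L<B,\quad\theta\in S^{n-1},\quad|b|<1,\quad|s|<2/n .
$$
The distance between $P_1$ and $P_2$ is $2L$. We write $\delta_i,y_i$ for $\delta_{P_i},y_{P_i}$.

In Sections 2--4, $n$ is large. The positive constants $c,C$ and the terms $o(\cdot)$ depend only on $B$. The constant $c$ may decrease from line to line, so that $e^{-cn}$ absorbs factors $e^{o(n)}$.

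Remove from $S^n$ the endpoints of the geodesic through $P_1$ and $P_2$. What remains is conformal to the cylinder $\R\times S^{n-1}$, on which
$$
\delta_1=\cosh^{-m}(t-L),\qquad\delta_2=\cosh^{-m}(t+L).
$$

\begin{lemma}\label{l:W}
There are a number $\kappa=e^{o(n)}\cosh^{-n}L$ and an even $C^{1,1}$ function $W(t)$, both continuous in $L$, such that
$$
-W''+m^2W=m(m+1)K_0W^p,\qquad K_0=1-\kappa{\bf1}_{\{|t|<L\}} .
$$
The function $W$ increases on $[0,L]$ and equals $\delta_1$ for $t\geq L$. On $\{t\geq L/4\}$ we have $\log(W/\delta_1)=O(e^{-cn})$ in $C^1$. Moreover
\begin{equation}\label{e:W}
\max_i\delta_i\leq W\leq e^{o(n)}\max_i\delta_i,\qquad\int\delta_i^p(W-\delta_i)\,dx\leq e^{o(n)}\kappa .
\end{equation}
\end{lemma}

\begin{pf}
Let $e^{-C'n}\leq\kappa\leq e^{-n/C'}$, with $C'=C'(B)$ large. Solve the equation with coefficient $1-\kappa$ backwards from $W(L)=1$, $W'(L)=0$. Its first integral is $W'^2=m^2(W^2-(1-\kappa)W^{p+1}-\kappa)$. With $V=W^{2/m}$ and $W=\cosh^{-m}\sigma$, this reads
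\begin{equation}\label{e:first}
\sigma'^2=1-\omega,\qquad\omega=\frac\kappa{W^2}\,\frac{1-V^{m+1}}{1-V},\qquad\kappa\leq W^2\omega\leq(m+1)\kappa .
\end{equation}
Thus $W$ descends to a minimum $W_0$ with $\kappa\leq W_0^2\leq(m+1)\kappa$. While $W\geq nW_0$ we have $\omega\leq1/n$. While $W\leq nW_0$ we have $V\leq1-c$, hence $W''\geq cn^2W$, so this stage lasts $O(n^{-1}\log n)$. The half period of $W$ is therefore $\operatorname{arccosh}(\kappa^{-1/n})+o(1)$.

For $p>1$, the period of the positive periodic solutions of $w''-w+w^p=0$ is a strictly monotone function of their energy \cite{Y,BDL}. Rescaling $W$ gives such a solution, with maximum proportional to $(1-\kappa)^{m/2}$. So exactly one $\kappa$ gives half period $L$. It is continuous in $L$ and has the stated size. We extend $W$ by $\delta_1$ for $t\geq L$, and evenly to $t<0$.

By \eqref{e:first}, $0\leq L-t-\sigma\leq Cn\kappa/W^2$ on $[0,L]$. Hence
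$$
0\leq W-\delta_1\leq Cn^2\kappa/W\quad\mbox{on }[0,L].
$$
In particular $W-\delta_1\leq Cn\sqrt\kappa\leq e^{o(n)}\delta_1$ there, which is the first part of \eqref{e:W}. On $[L/4,L]$ we have $\kappa/W^2\leq e^{-cn}$, and \eqref{e:first} gives the $C^1$ estimate.

Finally, $\delta_1(W-\delta_1)\leq e^{o(n)}\kappa$ everywhere. For $t\geq0$ this was just shown, and for $t\leq0$ it follows from $\delta_1\delta_2\leq\cosh^{-2m}L$. Since $\delta_1^{p-1}=\cosh^{-2}(t-L)$ and $|S^{n-1}|/|S^n|\leq C\sqrt n$, the integral bound follows.
\end{pf}

We equip $S^n$ with the metric $W^{2/m}|dx|^2$, its Laplacian $\D_W$, and the measure $d\mu=W^{p+1}dx$. Norms $\|\cdot\|_k$ are taken in $L^k(\mu)$.

Choose smooth cutoffs $\chi_0,\chi_1,\chi_2$, fixed functions of $t/L$, with $\sum\chi_i^2=1$. We require $\chi_1=0$ for $t\leq L/4$, $\chi_1=1$ for $t\geq L/2$, and $\chi_2(t)=\chi_1(-t)$. Since $W^{2/m}\geq\cosh^{-2}L$ for $|t|\leq L$, their gradients are bounded by $C$.

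Let $i\in\{1,2\}$. On the support of $\chi_i$, our metric and measure agree with the round ones of $\delta_i$, up to factors $1+O(e^{-cn})$ in $C^1$. The set $\{\chi_i\neq1\}$ has measure $O(e^{-cn})$ for $\delta_i^{p+1}dx$. Put
$$
Z_i=(\delta_i/W)^py_i,\qquad Z=(Z_1,Z_2),
$$
so that $|Z_i|\leq1$ and $|Z_i|^2d\mu\leq\delta_i^{p+1}dx$. These facts give
\begin{equation}\label{e:quasi}
\|\D_W\chi_i\|_2+\|(\D_W+n)(\chi_iy_i)\|_2+\|Z_i-\chi_iy_i\|_2\leq e^{-cn}.
\end{equation}

\section{The Linearized Operator near Two Masses}

Define $T\psi=m(m+1)W^{-1}(-\D)^{-1}(\psi W^p)$ on $\R^n$. By conformal covariance, $\phi=T\psi$ solves
$$
-\D_W\phi+m(m+1)K_0\phi=m(m+1)\psi .
$$
The operator $T:L^\infty\to C(S^n)$ is positive and compact, and $TK_0=1$.

\begin{lemma}\label{l:lin}
For $F\in C(S^n)$ and $\zeta\in T_{P_1}\Hy\oplus T_{P_2}\Hy$, the system
\begin{equation}\label{e:lin}
f-pT(K_0f)+T(\gamma\cdot Z)=F,\qquad\int Zf\,d\mu=\zeta
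\end{equation}
has a unique solution $(f,\gamma)$, and $\|f\|_\infty+|\gamma|\leq n^C(\|F\|_\infty+|\zeta|)$.
\end{lemma}

\begin{pf}
By the Fredholm alternative it suffices to prove the estimate.

{\bf Step 1. The spectrum of $-\D_W$.} On the support of $\chi_0$ we have $W^{2/m}\leq1-c$ in the cylinder. So a function $\phi$ supported there satisfies
$$
\int|\n\phi|^2d\mu\geq\Big(\frac{m^2}{1-c}-m(m+1)\Big)\|\phi\|_2^2\geq cn^2\|\phi\|^2_2 .
$$
Now let $\phi$ be such that, for $i=1,2$, the function $\chi_i\phi$ is orthogonal to $1$ and $y_i$ in $L^2(\delta_i^{p+1}dx)$. These are $2n+4$ linear conditions. The next eigenvalue of the round sphere is $2n+2$, so
$$
\int|\n\phi|^2d\mu\geq\sum_{i=0}^2\int|\n(\chi_i\phi)|^2d\mu-C\|\phi\|_2^2\geq\frac{3n}2\|\phi\|_2^2 .
$$
Thus at most $2n+4$ eigenvalues lie below $3n/2$. By \eqref{e:quasi}, two of them are within $e^{-cn}$ of $0$, and $2n+2$ are within $e^{-cn}$ of $n$.

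Let $\Pi$ be the spectral projection for the latter group. Again by \eqref{e:quasi}, the map $\gamma\mapsto\sqrt{n+1}\,\gamma\cdot Z$ is within $e^{-cn}$ of an isometry onto the range of $\Pi$.

{\bf Step 2. The $L^2$ estimate.} Let $N=\|F\|_\infty+|\zeta|$ and $\phi=f-F$. Since $m(m+1)(p-1)=n$,
\begin{equation}\label{e:phi}
-\D_W\phi-nK_0\phi=m(m+1)(pK_0F-\gamma\cdot Z).
\end{equation}
Recall that $|K_0-1|\leq e^{-cn}$. Applying $\Pi$ to \eqref{e:phi} bounds $|\gamma|$. Applying $1-\Pi$ bounds $\|(1-\Pi)\phi\|_2$. The constraint in \eqref{e:lin} bounds $\|\Pi\phi\|_2$. Each of the three bounds is $n^CN+e^{-cn}(\|\phi\|_2+|\gamma|)$. Hence $\|\phi\|_2+|\gamma|\leq n^CN$.

{\bf Step 3. The uniform estimate.} Let $\psi=|\phi|+H$, where $H\leq n^CN$ bounds the right side of \eqref{e:phi}. Then $-\D_W\psi\leq n\psi$ weakly. Testing with $\psi^{k-1}$, $k\geq2$, gives $\int|\n\psi^{k/2}|^2d\mu\leq\frac{nk}2\int\psi^kd\mu$.

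Since $K_0\leq1$, the sharp Sobolev inequality on $\R^n$, applied to $W\xi$, yields
$$
\|\xi\|_{p+1}^2\leq\frac1{m(m+1)}\int|\n\xi|^2d\mu+\|\xi\|_2^2 .
$$
Therefore $\|\psi\|_{k(1+1/m)}\leq(1+k/m)^{1/k}\|\psi\|_k$. We iterate along $k_j=2(1+1/m)^j$. In the sum $\sum k_j^{-1}\log(1+k_j/m)$ there are $O(m\log m)$ terms with $k_j\leq m$, each at most $1/m$. The other terms are at most $(mk_j)^{-1/2}$, and their sum is bounded. So $\|\psi\|_\infty\leq n^C\|\psi\|_2$, and the lemma follows.
\end{pf}

\begin{lemma}\label{l:T}
We have $T\big(\min(1,r^2+|x|^2)\big)\leq e^{o(n)}r^2$.
\end{lemma}

\begin{pf}
Write $P_i=(a_i,r_i)$, $\xi=(x-a_i)/r_i$ and $w=1+|\xi|^2$. Since $r^{-2/n}\leq C$,
$$
\min(1,r^2+|x|^2)\leq(r^2+|x|^2)^{1-1/n}\leq Cr^2w^{1-1/n}.
$$
By \eqref{e:W}, it is enough to show that $(-\D_\xi)^{-1}w^{-a-1}\leq2w^{-m}$ for $a=m+1/n$. We compute
$$
-\D_\xi(2w^{-m}-w^{-a})=8m(m+1)w^{-m-2}-4a(a+1)w^{-a-2}+\frac{4a}nw^{-a-1}\geq w^{-a-1},
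$$
and conclude by the maximum principle.
\end{pf}

\section{Expansion of the Gradient near a Saddle Point}

Assume $(H_1)$ and $(H_2)$. The distance from $x$ to $x_0$ is $2\arctan|x|$, so
\begin{equation}\label{e:K}
K(x)=1+\beta Q(x)+O(M|x|^3),\qquad|K-1|\leq CM\min(1,|x|^2).
\end{equation}
Here $\beta Q(x)=2\n^2K(x_0)(x,x)$ and $\beta=2|\D K(x_0)|/(n-2)$, so that $Q$ has trace $2-n$. For $P=(a,r)$ we have $\int|x-a|^2\delta_P^{p+1}dx=nr^2/(n-2)$, and hence
$$
q(P):=\int Q\,\delta_P^{p+1}dx=Q(a)-r^2 .
$$
In the coordinates of $\mathcal P$ this gives $q(P_1)+q(P_2)=r^2G$, where
\begin{equation}\label{e:G}
G=2Q(b)+Q(\theta)\cosh2L-(Q(\theta)+2)\cosh2s .
\end{equation}

\begin{proposition}\label{p:red}
Consider (2), or (1) with $d(x_0,\partial S^n_+)\geq1/M$. On the part of $\mathcal P$ where $M<r^{-1/4}$ there is a smooth function $\Psi$ whose critical points give solutions, and
\begin{equation}\label{e:grad}
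\n\Psi=\beta\n(r^2G)-\tau\n L+O\big(e^{-cn}(M^3r^2+\kappa)\big),\qquad\tau=e^{o(n)}\kappa .
\end{equation}
\end{proposition}

\begin{pf}
Put $\eta=M^3r^2+\kappa\leq e^{-cn}$. Steps 1--3 treat (2).

{\bf Step 1. The auxiliary problem.} We look for $u=W(1+f)$ and $\gamma=(\gamma_1,\gamma_2)$ such that
\begin{equation}\label{e:aux}
-\D u=m(m+1)\Big(Ku^p-\sum_i\gamma_i\cdot y_i\delta_i^p\Big),\qquad\int y_i\delta_i^pu\,dx=0\quad(i=1,2).
\end{equation}
This is \eqref{e:lin} with $\zeta_i=-\int y_i\delta_i^p(W-\delta_i)dx$ and
$$
F=T\big[(K-K_0)(1+f)^p+K_0((1+f)^p-1-pf)\big].
$$
By \eqref{e:W}, \eqref{e:K} and Lemma \ref{l:T}, we have $|\zeta|+T|K-K_0|\leq e^{o(n)}\eta$. Lemma \ref{l:lin} and the contraction principle give a unique solution in a ball $\|f\|_\infty\leq n^{-C'}$. It satisfies
\begin{equation}\label{e:f}
\|f\|_\infty+|\gamma|\leq e^{o(n)}\eta .
\end{equation}
In particular $u>0$.

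The integral form of \eqref{e:aux} does not involve $W$. It is smooth in $(u,\gamma,P_1,P_2)$ for positive $u\in C(S^n)$, and its linearization at our solution is invertible. Since $W$ is continuous in $(P_1,P_2)$, uniqueness and the implicit function theorem show that $(u,\gamma)$ is smooth in $(P_1,P_2)$.

{\bf Step 2. The multipliers.} The equation for $f$ is
$$
-\D_Wf-nK_0f=m(m+1)\big[K-K_0-\gamma\cdot Z+O(|K-K_0||f|+f^2)\big].
$$
On the support of $\chi_1$ we have $(\delta_1/\delta_2)^{1/m}\geq1+c$. For large $|x|/r$ this ratio is $e^{2s}(1+O(r/|x|))$. So $|x|\leq Cr$ on the support of $\chi_1$, and likewise for $\chi_2$. There, $|K-K_0|\leq C\eta$.

We multiply the equation by $\chi_iy_i$ and integrate against $\mu$. By \eqref{e:quasi}, \eqref{e:K} and \eqref{e:f},
$$
\frac{\gamma_i}{n+1}=\int\chi_i\big(\beta Q+\kappa{\bf1}_{\{|t|<L\}}\big)y_i\,\delta_i^{p+1}dx+O(e^{-cn}\eta).
$$
The cutoff can be dropped by the Cauchy--Schwarz inequality, because $|\beta Q|\leq2M|x|^2$ and $\int|x|^4\delta_i^{p+1}dx\leq Cr^4$. Next, $n\int Qy_i\delta_i^{p+1}dx=\n q(P_i)$.

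Let $e_i=-2\n_{P_i}L$ be the unit vector at $P_i$ pointing to the other point. Up to a set of $\delta_i^{p+1}dx$-measure $e^{-cn}$, the set $\{|t|<L\}$ is the hemisphere $\{y_i\cdot e_i>0\}$. The integral of $y_i$ over this hemisphere is $\omega_ne_i$, with $\omega_n$ of order $n^{-1/2}$. With $\tau=2n\omega_n\kappa$ we get
\begin{equation}\label{e:gamma}
\frac n{n+1}\gamma=\beta\n(r^2G)-\tau\n L+O(e^{-cn}\eta).
\end{equation}

{\bf Step 3. The reduced function.} By \eqref{e:aux}, $J'(u)\phi=-\sum_i\gamma_i\cdot\int y_i\delta_i^p\phi\,dx$. Differentiating the constraints, we find
$$
\n_{P_i}J(u)=\Big(\int\big((m+3)y_i\otimes y_i-I\big)\delta_i^pu\,dx\Big)\gamma_i=-\frac m{n+1}\big(I+O(e^{-cn})\big)\gamma_i .
$$
Here we replaced $u$ by $\delta_i$, using \eqref{e:W} and \eqref{e:f}. Let $\Psi=-\frac nmJ(u)$. At a critical point of $\Psi$ we have $\gamma=0$, so $u$ is a solution, classical by elliptic regularity. Formula \eqref{e:grad} follows from \eqref{e:gamma}.

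{\bf Step 4. The half sphere.} Let $\Omega\supset\{|x|<1/(2M)\}$ be the image of $S^n_+$, and let $*$ denote reflection in the equator. We look for $u=w+w^*$, where $w=W(1+f)$ solves
$$
-\D w=m(m+1)\Big({\bf1}_\Omega Ku^p-\sum_i\gamma_i\cdot y_i\delta_i^p\Big),
$$
under the constraints on $u$ in \eqref{e:aux}. If $\gamma=0$, the even function $u$ solves (1).

In the ball model, $\delta_P=((1-|P|^2)/|\xi-P|^2)^m$ for $\xi\in S^n$. The points $P_i$ are within $Cr$ of $x_0$, and their reflections are at distance at least $c/M$ from $S^n_+$. So \eqref{e:W} gives
$$
W^*/W\leq e^{o(n)}\min\big(1,CM^2(r^2+|x|^2)\big)^m\quad\mbox{in }\Omega .
$$
Consequently ${\bf1}_\Omega K(u/W)^p-(1+f)^p$ is bounded by $e^{o(n)}M^3\min(1,r^2+|x|^2)$, and so is its Lipschitz constant with respect to $\|f\|_\infty$. On the supports of $\chi_1$ and $\chi_2$ we have $W^*/W\leq r^3$.

Half the hyperbolic distance between $P_i$ and $P_j^*$, say $L'$, satisfies $\cosh L'\geq c/(Mr)$. As in Lemma \ref{l:W}, $\int\delta_i^p\delta_j^*dx\leq Cn\cosh^{-2m}L'$. Hence $\int\delta_i^pW^*dx\leq r^3$.

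The new terms therefore fit within the errors of Steps 1--3. The formula for $J'(u)\phi$ holds for even $\phi$ when $J$ is the functional of the half sphere. So these steps apply without further change.
\end{pf}

\section{Proof of Theorem \ref{t:2}}

We leave the case $x_0\in\partial S^n_+$ to the end. The eigenvalue $\lambda$ of $(H_1)$ gives an eigenvalue $Q_*\in[1/(2A),A]$ of $Q$. With constants depending on $A$, we have $c/M\leq\beta\leq CM$, and the eigenvalues of $Q$ have modulus between $c/M^2$ and $CM^2$.

Define $L_*$ by $Q_*\sinh^2L_*=1$, and put
$$
\Lambda=\log\cosh L_*,\qquad\rho=-\frac2n\log r,\qquad z=\log\cosh L-\rho .
$$
Then $\kappa$ and $\tau$ are of the form $r^2e^{-nz+o(n)}$. We work where $|\rho-\Lambda|\leq\Lambda/2$ and $|z|\leq\Lambda/4$. This fixes $B=B(A)$, and with it the constant $c$ in \eqref{e:grad}, which we call $c_1$.

Let $\alpha\leq\min(\Lambda,c_1)/4$ be small, depending only on $A$, and let $c_0=\alpha/10$. Then $M<r^{-1/4}$. For $|z|\leq\alpha$, the error in \eqref{e:grad} is at most $e^{-2\alpha n}\beta r^2$.

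Choose $q_+\in[Q_*+\alpha,Q_*+2\alpha]$ and $q_-\in[Q_*-2\alpha,Q_*-\alpha]$ at distance at least $\alpha/(4n)$ from the spectrum of $Q$. Set
$$
\Theta=\{\theta\in S^{n-1}: q_-\leq Q(\theta)\leq q_+\}.
$$
Write $b=b_++b_-$ according to the positive and negative subspaces of $Q$. Let $\mathcal N$ be the compact product
$$
|\rho-\Lambda|\leq\Lambda/2,\quad|z|\leq\alpha,\quad\theta\in\Theta,\quad|b_\pm|\leq\alpha/M,\quad|s|\leq1/n .
$$

On each face of $\mathcal N$ we give a vector field which increases $\Psi$. The fields are written in the coordinates $(r,L,\theta,b,s)$ and have bounded hyperbolic length. It is therefore enough that the main term of \eqref{e:grad} contribute at least $e^{-\alpha n}\beta r^2$.

\medskip\noindent
{\bf Case 1.} $z=\pm\alpha$. We have $c\leq\partial_LG\leq C$. The ratio $\tau/(\beta r^2)$ is at most $e^{-\alpha n/2}$ for $z=\alpha$, and at least $e^{\alpha n/2}$ for $z=-\alpha$. We take $\pm\partial_L$, which points outward.

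\noindent
{\bf Case 2.} $\rho=\Lambda\pm\Lambda/2$. Here $\pm(\log\cosh L-\Lambda)\geq\Lambda/4$. Since $G=2(Q_*\sinh^2L-1)+O(\alpha)+o(1)$, we get $\pm G\geq c$. We take $\pm r\partial_r$, which points inward.

\noindent
{\bf Case 3.} $Q(\theta)=q_\pm$. Here $|\n_\theta Q|\geq\alpha/(2n)$ and $\n_\theta G=2h^2\n_\theta Q$. We take $\n_\theta Q/|\n_\theta Q|$, which points outward at $q_+$ and inward at $q_-$.

\noindent
{\bf Case 4.} $|b_\pm|=\alpha/M$. The derivative of $G$ along $\pm b_\pm/|b_\pm|$ is at least $c\alpha/M^3$. This field points outward for $b_+$ and inward for $b_-$.

\noindent
{\bf Case 5.} $s=\pm1/n$. The derivative of $G$ along $\mp\partial_s$ is at least $1/n$. This field points inward.

\medskip
Each field is tangent to the other faces, except that $r\partial_r$ changes $z$. We compensate for this by multiplying the field of Case 1 by a large constant.

Suppose that $\Psi$ has no critical point in $\mathcal N$. Cut off each field near its face, add them, and add a small positive multiple of $\n\Psi$. The resulting pseudogradient strictly increases $\Psi$ on $\mathcal N$, and crosses each face transversally in the direction stated. Every orbit therefore leaves $\mathcal N$ through the union $\mathcal N^+$ of the closed outward faces, and the exit time is continuous. So $\mathcal N$ retracts by deformation onto $\mathcal N^+$. This is Wa\.zewski's principle \cite{Co}.

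On the other hand, we use homology with coefficients in $\mathbb Z_2$. By the K\"unneth formula, $H_*(\mathcal N,\mathcal N^+)$ is a shift of
$$
H_*(\Theta,\{Q=q_+\})\cong H_*(\{Q\geq q_-\},\{Q\geq q_+\})\cong H_*(S^{j_--1},S^{j_+-1}).
$$
Here the level sets are taken in $S^{n-1}$, $j_\pm$ is the number of eigenvalues of $Q$ above $q_\pm$, and $S^{-1}=\emptyset$. Since $q_-<Q_*<q_+$, we have $j_->j_+$, and this homology is not zero. This contradiction gives a critical point of $\Psi$, hence a solution.

It remains to treat $x_0\in\partial S^n_+$ with $\partial K/\partial\nu\equiv0$. The even extension of $K$ is $C^{2,1}$ with the same bounds, and we use the function $\Psi$ of problem (2). We may assume that the reflection is $R:x_n\mapsto-x_n$. It preserves $Q$. By the uniqueness in Step 1 of Proposition \ref{p:red}, $\Psi$ is invariant under $R$ and under the exchange of $P_1$ and $P_2$.

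If $Q_*$ has an eigenvector in $\R^{n-1}$, we restrict $\Psi$ to $\theta,b\in\R^{n-1}$. Otherwise the last basis vector is an eigenvector for $Q_*$. We then fix $\theta$ equal to it, and restrict to $s=0$, $b\in\R^{n-1}$. In both cases the argument above gives a critical point of the restriction. The restricted set is locally the fixed point set of an isometry preserving $\Psi$, so this is a critical point of $\Psi$. By uniqueness the corresponding solution is even, and so it solves (1). \hfill$\Box$

\section{Proof of Theorem \ref{t:1} and of the Corollaries}

In this section $c$ and $C$ depend only on $A$, and $\e\leq1/(4A^2)$. In case ii we extend $K$ evenly, which preserves $(A_1)$--$(A_3)$. We begin with three consequences of the assumptions.

\medskip\noindent
{\bf a.} At a critical point, $|\D K|\geq n/(2A)$. Indeed, some eigenvalue is within $\sqrt\e$ of $\D K/n$.

\noindent
{\bf b.} Distinct critical points are at distance at least $2/A^2$. Indeed, $|\n K|\geq t/A-At^2/2$ at distance $t$ from a critical point.

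\noindent
{\bf c.} If $|\n K(x)|\leq1/A$, there is a critical point within distance $A|\n K(x)|$ of $x$. Indeed, $|\n K|$ decreases at rate at least $1/A$ along its own line of steepest descent.

\medskip
{\bf Sufficiency.} Let $x_0$ be as in $(S)$. Its Hessian has an eigenvalue in $[1/A,A]$. By a, the function $K/K(x_0)$ satisfies $(H_1)$ and $(H_2)$ with constants depending only on $A$. In case ii, $(H_3)$ follows from b, applied to $x_0$ and its mirror image. Theorem \ref{t:2} gives a solution.

Next we check the equivalent form of $(S)$. Every component of $\{K>0\}$ contains a local maximum, which gives one implication. Conversely, a component with two local maxima contains a critical point of index $n-1$, by Morse theory. At that point
\begin{equation}\label{e:index}
\D K\leq A-(n-1)/A\leq-n/(2A),
\end{equation}
so $(S)$ holds.

\medskip
{\bf Necessity.} Suppose that $(S)$ fails and that $u$ solves (2). In case ii, $u$ is obtained by reflection. With the normalization of Section 2, the function $v=u^{-1/m}$ on the round sphere satisfies
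$$
v\D v=\frac n2\big(|\n v|^2-v^2+K\big).
$$
Let $E=\n^2v-\frac{\D v}ng$, measured in the Hilbert--Schmidt norm, and let
$$
w=\frac{\D v}n+v=\frac{|\n v|^2+v^2+K}{2v}.
$$
The first expression gives $\operatorname{div}E=(n-1)\n w$, and the second gives $v\n w=E\n v+\frac12\n K$. It follows that
\begin{align}
\operatorname{div}(v^{1-n}E)&=\tfrac{n-1}2v^{-n}\n K,\label{e:P}\\
\operatorname{div}\big(v^{1-n}(E\n v+\tfrac12\n K)\big)&=v^{1-n}\big(|E|^2+\tfrac12\D K\big),\label{e:O}\\
2\operatorname{div}(v^{2-n}\n v)&=v^{1-n}\big(nK-nv^2-(n-4)|\n v|^2\big).\label{e:V}
\end{align}

From now on, all integrals are taken with respect to $v^{1-n}dv_g$. Let $d$ be the distance to the set of local maxima of $K$, and put
$$
F=\int d^2>0,\qquad F_1=\int d^2(v^2+|\n v|^2).
$$
Let $\rho_0=1/(12A^2)$. The balls of radius $3\rho_0$ around the critical points are disjoint, by b. Since $(S)$ fails, every critical point is of one of the following types.

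\medskip\noindent
{\it Type 1:} a local maximum. On its ball, $\n^2K\leq-g/(2A)$.

\noindent
{\it Type 2:} not a local maximum, and $\D K\geq n/(4A)$ on its ball.

\noindent
{\it Type 3:} not a local maximum, and $K\leq-1/(2A)$ on its ball.

\medskip
{\bf Step 1. We show that $F_1\leq CF$.} Everywhere on $S^n$ we have $|\n K|\leq Ad$ and $-\D K\geq n/(2A)-Cnd^2$. Integration by parts gives
$$
\int v^2\D K=(n-3)\int v\n v\cdot\n K .
$$
Hence $\int v^2\leq CF_1+C\int vd|\n v|$, and so $\int v^2\leq CF_1$.

For a Lipschitz function $\psi$, identity \eqref{e:V} gives
\begin{equation}\label{e:psi}
\int\psi^2\big(nv^2+(n-4)|\n v|^2-nK\big)=4\int v\psi\,\n v\cdot\n\psi .
\end{equation}
With $\psi=d$ we obtain $(n-4)F_1\leq nAF+CF_1$. This proves the claim for large $n$.

{\bf Step 2. Critical points of types 2 and 3.} Let $\psi$ satisfy $|\psi|+|\n\psi|\leq Cd$. We multiply \eqref{e:O} by $\psi^2$ and use Young's inequality and Step 1:
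\begin{equation}\label{e:Ob}
\int\psi^2(|E|^2+\D K)\leq4\int|\n v|^2|\n\psi|^2+2A\int|\psi||\n\psi|\leq CF .
\end{equation}
The choice $\psi=d^2$ gives
\begin{equation}\label{e:E}
\int d^4|E|^2\leq CnF .
\end{equation}

For $j=2,3$, let $\psi_j$ equal $1$ within $\rho_0$ of the critical points of type $j$ and vanish at distance $2\rho_0$ or more from them, with $|\n\psi_j|\leq C$. On its support $d\geq\rho_0$. We use $\psi_2$ in \eqref{e:Ob} and $\psi_3$ in \eqref{e:psi}. In both cases we get $cn\int\psi_j^2\leq CF$.

Let $D=\{d\leq3\rho_0\}\cup\{|\n K|\geq\rho_0/A\}$. By c, every point outside $D$ is within $\rho_0$ of a critical point of type 2 or 3. Therefore
\begin{equation}\label{e:out}
\int_{S^n\setminus D}d^2\leq\frac CnF .
\end{equation}

{\bf Step 3. A vector field which is conformal near the maxima.} Let $\chi$ be a smooth function of $d$ with values in $[0,1]$, equal to $0$ for $d\leq2\rho_0$ and to $1$ for $d\geq3\rho_0$. Set
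$$
X=\chi\n K+(1-\chi)\n\cos d .
$$
On $\{d\leq3\rho_0\}$, the radial derivative of $K$ is at most $-d/(2A)$. Thus $X(K)\geq0$ everywhere, and $X(K)\geq cd^2$ on $D$.

The tensor $E$ is traceless, and $\n^2\cos d=-(\cos d)g$ on $\{d\leq3\rho_0\}$. So $\langle E,\n X\rangle$ vanishes for $d\leq2\rho_0$, and by $(A_3)$,
$$
|\langle E,\n X\rangle|\leq C(1+\e n)^{1/2}d^3|E| .
$$
We pair \eqref{e:P} with $X$ and use \eqref{e:E}:
$$
cn\int_D\frac{d^2}v\leq\frac{n-1}2\int\frac{X(K)}v=-\int\langle E,\n X\rangle\leq C(1+\e n)^{1/2}n^{1/2}F .
$$
By H\"older's inequality and Step 1,
$$
\int_Dd^2\leq\Big(\int d^2v^2\Big)^{1/3}\Big(\int_D\frac{d^2}v\Big)^{2/3}\leq C\Big(\e+\frac1n\Big)^{1/3}F .
$$
Adding \eqref{e:out}, we find $F\leq C(\e+1/n)^{1/3}F$. This is impossible for $\e$ small and $n$ large, and Theorem \ref{t:1} is proved. \hfill$\Box$

\medskip
\begin{pf}[Proof of Corollary \ref{c:1}.]
Write $x=(y,z)$ with $y\in\R^d$. On the tangent space of $S^n$,
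$$
\n^2K_n=D^2k-(y\cdot\n k)\,g ,
$$
and $D^2k$ has rank at most $d$. So $(A_3)$ holds with $\e=O(1/n)$, and $\D K_n=-n\,y\cdot\n k+O(1)$.

A rotation in $z$ moves any point of $S^n$ into $S^d\subset S^{d+1}$. There $K_n$ and $K_{d+1}$ have the same value, the same gradient and the same set of Hessian eigenvalues. So $(A_1)$ and $(A_2)$ hold with $A$ independent of $n$. After doubling $A$, all three assumptions persist under perturbations whose $C^3$ norm is small independently of $n$.

Since $K_{d+1}$ is a Morse function, its critical points have $z=0$ and $\n k(y)=ty$ with $t\neq0$. For large $n$, $\D K_n$ has the sign of $-t$ there. So $(S)$ is the stated condition. Finally $\partial K_n/\partial\nu\equiv0$, and Theorem \ref{t:1} applies to both problems.
\end{pf}

\begin{pf}[Proof of Corollary \ref{c:2}.]
The function $K$ has a critical point $x_0$ of index $n-1$. By \eqref{e:index}, which does not use $(A_3)$, the function $K/K(x_0)$ satisfies $(H_1)$ and $(H_2)$ with constants depending only on $A$. Theorem \ref{t:2} applies.
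\end{pf}

\end{document}
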